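\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Restriction of Wigner transforms and Flandrin's problem]{A restriction theorem for the Wigner transform, and sharp rates in Flandrin's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines how large the integral of a Wigner distribution over a curved convex body in $\R^{2d}$ can be. A form of Flandrin's conjecture, linked to the Mizohata--Takeuchi problem by Bennett, Guti\'errez, Nakamura and Oliveira, asserts that such integrals are uniformly bounded. For bodies of diameter $R$ and bounded curvature quotient we prove this when $d\leq 3$, and show that for $d\geq4$ the true size is $R^{d-7/2}$, up to a factor $R^\eps$. More generally we find the sharp rate for every dimension and every order $k\geq 2$ of boundary regularity; the threshold for the conjectured bound is $k=(2d+1)/4$. The main ingredient is a sharp $L^1$ restriction theorem for Wigner transforms on curved hypersurfaces of phase-space. Finally, by concentrating curvature on a fractal set, we show that general convex bodies exhibit the faster growth $R^{d-3-\eps}$.
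\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: Flandrin's problem}
A basic question in time-frequency analysis is how far the Wigner distribution may be treated as a probability density. For $f_1,f_2\in L^2(\R^d)$ the \textit{Wigner transform} is
$$
W(f_1,f_2)(x,\xi)=\int_{\R^d}f_1\Big(x+\frac y2\Big)\overline{f_2\Big(x-\frac y2\Big)}e^{-2\pi i\xi\cdot y}\dd y .
$$
The \textit{Wigner distribution} $W_f=W(f,f)$ is real and has the correct marginals, but it usually changes sign and need not be integrable. Flandrin \cite{Fl} proposed that planar convex sets do not detect this, in the sense that
$$
\F(K):=\sup_{\|f\|_2=1}\int_K W_f
$$
is at most $1$. This is true for discs \cite{Fl}, and for Euclidean balls in every dimension \cite{LO}. Delourme, Duyckaerts and Lerner \cite{DDL} disproved it for the quarter-plane, and asked whether it holds with a larger constant. In \cite[Section 10]{BGNO} the resulting conjecture is stated in all dimensions:
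\begin{equation}\label{flan}
\F(K)\leq C_d\quad\text{for all convex }K\subseteq\R^{2d}.
\end{equation}
It is shown there that \eqref{flan} implies a case of the parabolic Mizohata--Takeuchi inequality, and that
\begin{equation}\label{flaneps}
\F(K)\leq C_\eps|K|^\eps
\end{equation}
when $d=1$. The paper closes by asking whether \eqref{flaneps} extends to $d>1$. We refer to \cite{Le} for planar conics and polygons, and for a survey. In higher dimensions the only general estimate that we have found in the literature is the bound $\F(K)\leq|K|^{1/2}$ from Moyal's identity, which gives $O(R^d)$ for a body of diameter $R$.

It is convenient to phrase upper bounds in terms of the \textit{Weyl quantisation} $\Op(a)$ of a symbol $a$, defined by $\langle\Op(a)f_1,f_2\rangle=\int aW(f_1,f_2)$. Evidently $\F(K)\leq\|\Op(\one_K)\|$, the norm being that of an operator on $L^2(\R^d)$.

\subsection{Sharp rates for curved bodies}
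The main theorems of \cite{BGNO} concern smooth strictly convex hypersurfaces $S$ of bounded \textit{curvature quotient} $Q(S)$, the largest ratio of two principal curvatures at two points of $S$. For bodies bounded by such hypersurfaces we decide \eqref{flan} and \eqref{flaneps} in every dimension, and find the exact exponent.

\begin{theorem}[The critical dimension]\label{thm:Q}
Fix $Q>1$, and let $K\subset\R^{2d}$ be a smooth strictly convex body of diameter $R\geq1$ with $Q(\partial K)\leq Q$. Then
$$
\|\Op(\one_K)\|\leq
\begin{cases}C_Q&\text{if }d\leq3,\\ C_{d,Q,\eps}R^{d-\frac72+\eps}&\text{if }d\geq4,\ \eps>0.\end{cases}
$$
Conversely, if $d\geq4$ then for all large $R$ there is such a body, of diameter comparable to $R$, with $\F(K)\geq c_{d,Q}R^{d-\frac72}$.
\end{theorem}

Thus within this class \eqref{flan} holds precisely when $d\leq3$, and the same is true of \eqref{flaneps} for large bodies. Theorem \ref{thm:Q} is the case $k=2$ of a more general statement. For real $k\geq2$, call a smooth convex body \textit{$(k,A)$-regular} if, after rescaling to unit diameter,
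\begin{itemize}
\item its principal curvatures lie in $[1/A,A]$, and
\item within distance $1/A$ of each boundary point, its boundary is the graph over the tangent plane of a function of $C^k$ (H\"older) norm at most $A$.
\end{itemize}
By Blaschke's rolling theorems, a bound on $Q(\partial K)$ implies $(2,A)$-regularity for some $A=A(d,Q)$.

\begin{theorem}[The critical regularity]\label{thm:k}
Let $d\geq1$, $k\geq2$ and $\gamma=d+\frac12-2k$.
\begin{enumerate}
\item[(i)] If $K\subset\R^{2d}$ is $(k,A)$-regular and has diameter $R\geq1$, then for all $\eps>0$,
$$\|\Op(\one_K)\|\leq C_{d,k,A,\eps}(1+R^{\gamma+\eps}).$$
In particular \eqref{flan} holds for these bodies whenever $k>(2d+1)/4$.
\item[(ii)] For each $C^k$ neighbourhood $\mathcal U$ of the unit ball there is $c>0$ such that, for all large $R$, some smooth body $K_R\in\mathcal U$ satisfies $\F(RK_R)\geq cR^{\gamma}$.
\end{enumerate}
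\end{theorem}

The upper bounds rest on the following estimate, in which $\mathrm d\sigma$ denotes surface measure.

\begin{theorem}[Restriction of the Wigner transform]\label{thm:res}
If $K$ is as in Theorem \ref{thm:Q}, then for all $\eps>0$,
\begin{equation}\label{res}
\int_{\partial K}|W(f_1,f_2)|\dd\sigma\leq C_{d,Q,\eps}R^\eps\,\sigma(\partial K)^{1/2}\|f_1\|_2\|f_2\|_2 .
\end{equation}
\end{theorem}

\begin{remark}[The strength of Theorem \ref{thm:res}]
Were $W$ locally constant at unit scale, \eqref{res} would follow from Moyal's identity. It is not, and curvature is essential: on a flat disc of radius $R$ the left-hand side can be as large as $R^d$, whereas $\sigma(\partial K)^{1/2}\sim R^{d-1/2}$. The estimate is sharp up to $R^\eps$. To see this take $f_1=\varphi$ and $f_2=\sum\pm\varphi_{2m_i}$ in the notation of Section \ref{sec:gabor}, where $\{m_i\}$ is a maximal $1$-separated subset of $\partial K$, and apply Khinchin's inequality. The closest results that we know are the Schatten class restriction theorems for a fixed measure in \cite{LS,MV}.
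\end{remark}

\begin{remark}[The numerology]
A sphere of radius $R$ can carry ripples of wavelength $R^{-1}$ and height $R^{1-2k}$ while staying in a $C^k$ neighbourhood of itself after rescaling. These ripples can be tuned to a Wigner transform that saturates \eqref{res}, and $R^{1-2k}R^{d-1/2}=R^\gamma$. A dependence on regularity is also seen in the Mizohata--Takeuchi problem; see Cairo and Zhang \cite{CZ}, along with \cite{Ca,CGKOZZ}. The constructions there are arithmetic, and ours are not.
\end{remark}

Our last theorem shows that the upper bound on the curvature cannot be dropped.

\begin{theorem}[General convex bodies]\label{thm:frac}
Let $d\geq4$ and $\eps>0$. For all large $R$ there is a smooth convex body $K\subset\R^{2d}$ of diameter comparable to $R$, with principal curvatures at least $c_{d,\eps}/R$, such that $\F(K)\geq c_{d,\eps}R^{d-3-\eps}$.
\end{theorem}

\begin{remark}[What is not proved]
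We prove no new upper bound for arbitrary convex sets. In particular, we do not settle \eqref{flan} for $d\leq3$ without a curvature hypothesis, and we do not know whether Theorem \ref{thm:frac} is sharp.
\end{remark}

\noindent\textbf{Structure of the paper.} Section \ref{sec:gabor} sets up coherent states, and Section \ref{sec:res} proves a local form of Theorem \ref{thm:res}. In Section \ref{sec:upper} we prove Theorem \ref{thm:k}(i), postponing a geometric count and a low frequency estimate to Sections \ref{sec:chords} and \ref{sec:low}. The lower bounds occupy Sections \ref{sec:ripple} and \ref{sec:frac}, and Section \ref{sec:q} lists some open problems.

\medskip
\noindent\textbf{Notation.} We write $e(t)=e^{2\pi it}$, $n=2d-1$ and $J(x,\xi)=(\xi,-x)$. A point $m=(x,\xi)$ of phase-space is also written $m=(y,\xi_1)$, where $y=(x_1,y')\in\R^n$, and the dual variable is $\zeta=(\eta,t)$. Implicit constants may depend on $d,k,A$ and a small fixed $\eps>0$; those in exponents $O(\eps)$ depend only on $d$. We may always assume that $R$ is large. A quantity is \textit{negligible} if it is $O_N(R^{-N})$ for every $N$. We fix an even Schwartz function $\beta$ on $\R$ with $\widehat\beta=1$ on $[-1,1]$ and $\widehat\beta=0$ off $[-2,2]$, and put $\beta_s=s\beta(s\,\cdot)$.

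\section{Weyl operators: a coherent state viewpoint}\label{sec:gabor}

We begin with some standard facts, for which we refer to \cite{Fo,Gr}. For unit vectors $f_1,f_2$ we have $\|W(f_1,f_2)\|_2=1$ and $\|W(f_1,f_2)\|_\infty\leq2^d$, and the Hilbert--Schmidt norm of $\Op(a)$ is $\|a\|_2$. Composing $W(f_1,f_2)$ with an affine symplectic map amounts to applying one unitary operator to $f_1$ and $f_2$. Such maps therefore preserve $\|\Op(a)\|$, and they include a group of rotations that is transitive on the sphere. Multiplying $a$ by a character also preserves $\|\Op(a)\|$, and so
\begin{equation}\label{cutoff}
\|\Op(\chi a)\|\leq\|\widehat\chi\|_1\|\Op(a)\|
\end{equation}
whenever $\widehat\chi$ is a finite measure. Moyal's formula gives $|W(f_1,f_2)(m)|^2=4^dW_{f_1}*W_{f_2}(2m)$, an identity that underlies Werner's operator convolutions \cite{We}. Hence for any finite measure $\mu$,
\begin{equation}\label{square}
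\Big|\int|W(f_1,f_2)|^2\dd\mu\Big|\leq\int|\widehat\mu(\zeta)|\,|\widehat{W_{f_1}}(\zeta/2)|\,|\widehat{W_{f_2}}(\zeta/2)|\dd\zeta\lesssim\|\widehat\mu\|_\infty\|f_1\|_2^2\|f_2\|_2^2 .
\end{equation}

Let $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$, and for $z=(x_0,\xi_0)$ let $\varphi_z(x)=e(\xi_0\cdot x)\varphi(x-x_0)$. The map $Vf(z)=\langle f,\varphi_z\rangle$ is an isometry into $L^2(\R^{2d})$, with adjoint $V^*F=\int F(z)\varphi_z\dd z$. A computation gives, up to a unimodular constant,
\begin{equation}\label{gauss}
W(\varphi_z,\varphi_w)(m)=2^de^{-2\pi|m-p|^2}e(\zeta\cdot m),\qquad p=\frac{z+w}2,\quad\zeta=J(z-w).
\end{equation}
By \eqref{gauss} and Schur's test, if $F_1,F_2$ have $L^2$ norm at most one and are supported in $E_1,E_2$, then
\begin{equation}\label{support}
W(V^*F_1,V^*F_2)\ \text{ is negligible at distance at least $R^\eps$ from }\tfrac12(E_1+E_2).
\end{equation}

We study $\Op(a)$ through its \textit{Gabor matrix} $G_a(z,w)=\int aW(\varphi_z,\varphi_w)$, as is customary for pseudodifferential and Fourier integral operators; see for example \cite{CGNR}.

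\begin{lemma}[Localisation]\label{lem:loc}
Let $a$ be supported in $B(0,R)$, with $\|a\|_\infty\lesssim1$ and total variation $R^{O(1)}$. Suppose that $G_a$ is negligible outside a set $\Omega$. Tile $\R^{2d}$ by congruent cubes, call a pair $(B_1,B_2)$ of them linked if $B_1\times B_2$ meets $\Omega$, and suppose that each cube belongs to at most $M$ linked pairs. Then
$$
\|\Op(a)\|\lesssim M\sup\Big|\int aW(V^*F_1,V^*F_2)\Big|+R^{-10},
$$
the supremum being over unit vectors $F_1,F_2$ supported in linked cubes.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $|G_a|$ is the modulus of a windowed Fourier transform of $a$ in the variables $(p,\zeta)$. Since $\|a\|_{H^{1/4}}\leq R^{O(1)}$, it follows that $\iint|G_a|^2(1+|z|+|w|)^{1/2}\leq R^{O(1)}$. Thus $G_a$ has $L^2$ norm $O(R^{-10})$ outside some ball of radius $R^{O(1)}$, and hence also outside $\Omega$. This disposes of the unlinked pairs. The linked pairs are summed by the Cauchy--Schwarz inequality.
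\end{proof}

The second lemma is the Calder\'on--Vaillancourt theorem for operator-valued symbols. Here $\Op_1$ denotes quantisation in $(x_1,\xi_1)$ alone.

\begin{lemma}\label{lem:cv}
If $a$ is smooth with bounded derivatives, then
$$\|\Op(a)\|\lesssim\sup_{y'}\max_{|\alpha|\leq2d}\|\Op_1(\partial_{y'}^\alpha a(\cdot,y',\cdot))\|.$$
\end{lemma}

\begin{proof}
Form the Gabor matrix in the last $d-1$ variables. Its entries are the operators
$$\int\Op_1(a(\cdot,y',\cdot))W(\varphi_{z'},\varphi_{w'})(y')\dd y'.$$
By \eqref{gauss} and integration by parts, their norms are at most $(1+|z'-w'|)^{-2d}$ times a constant multiple of the right-hand side. Now apply Schur's test on $\R^{2d-2}$.
\end{proof}

\section{Curved hypersurfaces: a restriction-theoretic viewpoint}\label{sec:res}

Throughout Sections \ref{sec:res}--\ref{sec:low}, $\phi$ is a smooth function on $B(0,10R)\subset\R^n$ with
\begin{equation}\label{model}
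\phi(0)=0,\qquad\nabla\phi(0)=0,\qquad\nabla^2\phi\sim R^{-1}I .
\end{equation}
The boundary of a body as in Theorem \ref{thm:Q} is covered by $O(1)$ pieces that become such graphs after affine symplectic maps, with $R$ replaced by a small multiple of itself. So Theorem \ref{thm:res} is the case $r=R$ of the following.

\begin{proposition}[Local restriction estimate]\label{prop:res}
Let $D\subset\R^n$ be a ball of radius $r\in[1,R]$ with centre $y_D\in B(0,2R)$. For unit vectors $f_1,f_2$,
$$
\int_D|W(f_1,f_2)(y,\phi(y))|\dd y\lesssim R^{O(\eps)}r^{d-1}R^{1/2}.
$$
\end{proposition}

The idea is that the $L^2$ norm of $W$ on the graph can be large only if $f_1$ and $f_2$ occupy few boxes in phase-space, in which case $W$ occupies a small part of the graph.

\begin{proof}
Let $\chi_D\geq0$ be a bump function adapted to $2D$ and equal to $1$ on $D$. Fix $\omega\geq0$ on $\R$ with $\widehat\omega$ supported in $[-1,1]$ and $\omega(u)\sim(1+|u|)^{-2}$, and put $\omega_s=s\omega(s\,\cdot)$. Let $\phi^s$ be the convolution of $\phi$ with a nonnegative even mollifier at scale $\ell=(R/s)^{1/2}$. Then
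$$
|\phi-\phi^s|\lesssim s^{-1},\qquad\nabla^2\phi^s\sim R^{-1}I,\qquad|\partial^\alpha\phi^s|\lesssim s^{-1}\ell^{-|\alpha|}\quad(|\alpha|\geq2).
$$
Let $\mathcal S$ consist of those numbers $R^{2n+1-j\eps}$, $j=0,1,2,\dots$, that exceed $R/r$. It has $O(1/\eps)$ elements. Writing $s'=R^{-\eps}s$, define
$$
\mu_s=\chi_D(y)\,\omega_s(\xi_1-\phi^s(y)),\qquad\rho_s=\chi_D(y)\,(\omega_s-\beta_{s'}*\omega_s)(\xi_1-\phi^s(y)).
$$

\subsubsection*{Step 1: Thickening the graph}
Let $W$ be the Wigner transform of any two functions of norm at most one. We claim that
\begin{equation}\label{thicken}
\int_D|W(y,\phi(y))|^2\dd y\lesssim\frac Rr+\sum_{s\in\mathcal S}\Big|\int|W|^2\rho_s\Big| .
\end{equation}
Let $\mu$ be the measure $\chi_D(y)\dd y$ carried by the graph, and let $s_0=R^{2n+1}$. Van der Corput's lemma in one variable gives $|\widehat\mu(\eta,t)|\lesssim r^{n-1}(R/|t|)^{1/2}$, which is $O(1)$ for $|t|\geq s_0$. By \eqref{square}, we may therefore replace $\mu$ by its convolution with $\beta_{s_0}$ in the variable $\xi_1$, at the cost of an error $O(1)$. This convolution is pointwise $O(\mu_{s_0})$.

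Next, $|\beta_{s'}*\omega_s|\lesssim\omega_{s'}$ and $|\phi^s-\phi^{s'}|\lesssim1/s'$, so that $\mu_s=\rho_s+O(\mu_{s'})$ pointwise. We iterate this $O(1/\eps)$ times, until $s\leq R/r$. At that point $\int|W|^2\mu_s\leq\|\mu_s\|_\infty\lesssim R/r$, and \eqref{thicken} follows.

\subsubsection*{Step 2: Fourier decay}
Fix $s\in\mathcal S$. The function $\widehat{\rho_s}(\eta,t)$ vanishes unless $s'\leq|t|\leq s$, where it is a bounded multiple of
$$\int\chi_D(y)e(-t\phi^s(y)-\eta\cdot y)\dd y.$$
Since $\ell\leq r$, we may split $\chi_D$ into bumps of width $\ell$. By nonstationary phase, the bump centred at $y_0$ contributes $O_N(\ell^n(1+\ell|\eta+t\nabla\phi^s(y_0)|)^{-N})$. The map $t\nabla\phi^s$ expands distances by a factor $\gtrsim R^{-\eps}\ell^{-2}$, and so summing over the bumps gives
\begin{equation}\label{decay}
\|\widehat{\rho_s}\|_\infty\lesssim R^{O(\eps)}(R/s)^{n/2}.
\end{equation}
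Moreover $t\nabla\phi^s$ varies by $O(sr/R)$ on $2D$, and $sr/R\geq1/\ell$. Hence $\widehat{\rho_s}$ is negligible outside the tube
$$
T_s=\{(\eta,t):|t|\leq s,\ |\eta+t\nabla\phi^s(y_D)|\leq R^\eps sr/R\}.
$$
Let $P_s=J^{-1}(T_s+B(0,R^\eps))$, a symmetric convex body. As $sr/R\geq1$, it lies within $O(R^\eps sr/R)$ of a segment of length $O(s)$. Its projection to the $y$-variables therefore has measure
\begin{equation}\label{shadow}
O\big(R^{O(\eps)}s^n(r/R)^{n-1}\big).
\end{equation}

\subsubsection*{Step 3: Pigeonholing}
Let $F_i=Vf_i$. For $z\in\R^{2d}$ and $s\in\mathcal S$, consider the largest dyadic $N\in[1,R^n]$ for which $\int_{z+P_s}|F_i|^2\leq1/N$. Sorting the points $z$ by these numbers, for all $s\in\mathcal S$ at once, partitions $\R^{2d}$ into $(\log R)^{O(1/\eps)}$ sets. By the triangle inequality we may replace $f_i$ by $g_i=V^*(F_i\one_{E_i})$, where $E_i$ is one of these sets. Let $N_{s,i}$ be its parameters, and write $W=W(g_1,g_2)$.

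We first show that
\begin{equation}\label{purity}
\|\widehat{W_{g_i}}\|_{L^2(T_s)}\lesssim N_{s,i}^{-1/2}.
\end{equation}
Expand $W_{g_i}=\iint_{E_i\times E_i}F_i(z)\overline{F_i(w)}W(\varphi_z,\varphi_w)\dd z\dd w$. By \eqref{gauss} and Schur's test, the pairs with $z-w\notin P_s$ contribute negligibly to the Fourier transform on $T_s$. The remaining pairs give the Weyl symbol of $V^*\mathcal KV$, where $\mathcal K$ has kernel $F_i(z)\overline{F_i(w)}$ restricted to those pairs. The $L^2$ norm of this symbol is at most the Hilbert--Schmidt norm of $\mathcal K$, which is at most $N_{s,i}^{-1/2}$. This proves \eqref{purity}. Combining it with \eqref{square}, \eqref{thicken} and \eqref{decay},
\begin{equation}\label{L2}
\int_D|W(y,\phi(y))|^2\dd y\lesssim\frac Rr+R^{O(\eps)}\sum_{s\in\mathcal S}\frac{(R/s)^{n/2}}{(N_{s,1}N_{s,2})^{1/2}} .
\end{equation}

Now let $Y$ be the set of $y\in D$ for which $(y,\phi(y))$ is within $R^\eps$ of $\frac12(E_1+E_2)$. By \eqref{support}, $D\setminus Y$ contributes negligibly to our integral. We claim that for every $s\in\mathcal S$,
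\begin{equation}\label{size}
|Y|\lesssim R^{O(\eps)}N_{s,1}N_{s,2}\,s^n(r/R)^{n-1}.
\end{equation}
This is trivial if some $N_{s,i}>R^n/2$. Otherwise $\int_{z+P_s}|F_i|^2>1/(2N_{s,i})$ for all $z\in E_i$. Taking a maximal disjoint family of the sets $z+P_s$, we see that $E_i$ is covered by $2N_{s,i}$ translates of $2P_s$. Then \eqref{size} follows from \eqref{shadow}.

\subsubsection*{Step 4: Conclusion}
By the Cauchy--Schwarz inequality, the square of $\int_Y|W(y,\phi(y))|\dd y$ is at most $|Y|$ times the right-hand side of \eqref{L2}. For the term $R/r$ we use $|Y|\lesssim r^n$, and obtain $r^{n-1}R$. For the term indexed by $s$ we use the geometric mean of this bound and \eqref{size}. Both $s$ and the numbers $N_{s,i}$ cancel, leaving
$$
R^{O(\eps)}R^{n/2}r^{n/2}(r/R)^{(n-1)/2}=R^{O(\eps)}r^{n-\frac12}R^{\frac12}\leq R^{O(\eps)}r^{n-1}R .
$$
Since $n-1=2(d-1)$, the proposition follows.
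\end{proof}

\section{Upper bounds: the proof of Theorem \ref{thm:k}(i)}\label{sec:upper}

Apply a smooth partition of unity at scale $R$ to $\one_K$. The interior piece is smooth at scale $R$, and is handled by \eqref{cutoff}. After affine symplectic maps, and replacing $R$ by a small multiple of itself, each of the $O(1)$ remaining pieces has the form
$$
a(m)=\chi(m/R)H(\xi_1-\phi(y)).
$$
Here $H=\one_{[0,\infty)}$, $\chi$ is a bump function supported in the unit ball, $\phi$ satisfies \eqref{model}, and $R^{-1}\phi(R\,\cdot)$ has $C^k$ norm $O(1)$.

For $\delta\geq1$, let $\phi_\delta$ be the convolution of $\phi$ with a compactly supported mollifier at scale $1/\delta$, whose moments of positive order less than $k$ vanish. When $k=2$ we take the mollifier nonnegative. Then
\begin{equation}\label{moll}
|\phi-\phi_\delta|\lesssim R^{1-k}\delta^{-k},\qquad|\nabla\phi-\nabla\phi_\delta|\lesssim R^{-1},\qquad|\partial^\alpha\phi_\delta|\lesssim R^{-1}\delta^{|\alpha|-2}\quad(|\alpha|\geq2).
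\end{equation}
Also $\nabla^2\phi_1\sim R^{-1}I$; when $k>2$ this is because $\nabla^2\phi_1-\nabla^2\phi=o(R^{-1})$. Put $c_1=1/(64d)$ and $\lambda_1=R^{1/2+c_1}$, and decompose
$$a=a_{\rm lo}+a_{\rm hi}+\sum_\delta a_\delta+a_\infty,$$
where $\delta$ runs over the dyadic numbers in $[1,R^d]$ and
\begin{align*}
a_{\rm lo}&=\chi(m/R)\,(H*\beta_{\lambda_1})(\xi_1-\phi_1(y)),\\
a_{\rm hi}&=\chi(m/R)\,(H-H*\beta_{\lambda_1})(\xi_1-\phi_1(y)),\\
a_\delta&=\chi(m/R)\big[H(\xi_1-\phi_{2\delta}(y))-H(\xi_1-\phi_\delta(y))\big].
\end{align*}
The remainder satisfies $\|a_\infty\|_1\lesssim R^{n-1-2d}$ by \eqref{moll}, so $\|\Op(a_\infty)\|\lesssim1$. The following proposition is proved in Section \ref{sec:low}.

\begin{proposition}[Low frequencies]\label{prop:low}
We have $\|\Op(a_{\rm lo})\|\lesssim1$.
\end{proposition}

For the other terms we locate the Gabor matrix. Let $\nu(y)=(-\nabla\phi(y),1)$. Given $z,w$, write $p=(p_y,p_\xi)$ and $\zeta=(\eta,t)$ for the vectors in \eqref{gauss}.

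\begin{lemma}\label{lem:normal}
Let $h$ be bounded, let $\psi$ be $\phi_\delta$ or $\phi_{2\delta}$, and let $b=\chi(m/R)h(\xi_1-\psi(y))$. Then $G_b(z,w)$ is negligible unless
\begin{equation}\label{normal}
|p|\leq2R\quad\text{and}\quad|\zeta-t\nu(p_y)|\leq R^{2\eps}(\delta+|t|/R).
\end{equation}
\end{lemma}

\begin{proof}
The first condition is clear. Suppose that the second fails, and let $\Xi=|\eta+t\nabla\phi(p_y)|$ be its left-hand side. In the integral defining $G_b$ substitute $\xi_1=\psi(y)+u$, and localise smoothly to $|y-p_y|\leq R^\eps$ with negligible error. For fixed $u$ the phase is $\eta\cdot y+t\psi(y)$. By \eqref{moll}, its gradient has size comparable to $\Xi$, and its derivatives of order $j\geq2$ are $O(\Xi\delta^{j-1})$. Each derivative of the amplitude costs $O(\delta)$. Every integration by parts in $y$ therefore gains $\delta/\Xi\leq R^{-2\eps}$, and the Gaussian controls the integral in $u$.
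\end{proof}

The symbols $a_\delta$ and $a_{\rm hi}$ are negligible outside the unit neighbourhood of the graph. Hence their Gabor matrices are negligible outside $\Omega_\delta$ and $\Omega_1$ respectively, where
$$
\Omega_\delta=\{(z,w):\eqref{normal}\text{ holds and }|p_\xi-\phi(p_y)|\leq R^{2\eps}\}.
$$
The next proposition is proved in Section \ref{sec:chords}.

\begin{proposition}[Counting chords]\label{prop:chords}
Tile $\R^{2d}$ by cubes of side $\delta$. Each cube belongs to $O(R^{O(\eps)}(1+(R/\delta)^{1/2}))$ pairs that are linked by $\Omega_\delta$.
\end{proposition}

Since $\|H-H*\beta_{\lambda_1}\|_1\lesssim\lambda_1^{-1}$, we have $|G_{a_{\rm hi}}|\lesssim\lambda_1^{-1}$. Lemma \ref{lem:loc} with unit cubes gives
$$\|\Op(a_{\rm hi})\|\lesssim R^{O(\eps)}R^{1/2}\lambda_1^{-1}\lesssim1 .$$

It remains to treat $a_\delta$, which is supported where $|\xi_1-\phi(y)|\lesssim R^{1-k}\delta^{-k}$. Let $F_1,F_2$ be unit vectors supported in cubes of side $\delta$. By \eqref{support}, when estimating $\int|a_\delta||W(V^*F_1,V^*F_2)|$ we may restrict $y$ to a ball of radius $O(\min(R^\eps\delta,R))$. We foliate the support of $a_\delta$ by vertical translates of the graph. On each we use either Proposition \ref{prop:res} or the bound $|W|\leq2^d$. Lemma \ref{lem:loc} and Proposition \ref{prop:chords} then give
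\begin{equation}\label{shell}
\|\Op(a_\delta)\|\lesssim R^{O(\eps)}\Big(1+\frac R\delta\Big)^{1/2}R^{1-k}\delta^{-k}\min\big(\delta^n,\ \min(\delta,R)^{d-1}R^{1/2}\big)+R^{-10}.
\end{equation}
Apart from the factor $R^{O(\eps)}$, the main term here is bounded as follows.
\begin{itemize}
\item If $\delta\leq R^{1/(4n)}$, it is $O(R^{3/2-k}\delta^n)=O(R^{-1/4})$.
\item If $R^{1/(4n)}\leq\delta\leq R$, it is $O(R^{2-k}\delta^{\kappa})$ with $\kappa=d-\frac32-k$. This is $O(R^\gamma)$ if $\kappa\geq0$, and $O(R^{\kappa/(4n)})$ if $\kappa<0$.
\item If $\delta\geq R$, it is $O(R^{d+1/2-k}\delta^{-k})=O(R^\gamma)$.
\end{itemize}
Summing over the $O(\log R)$ values of $\delta$ gives $\|\Op(a)\|\lesssim1+R^{O(\eps)}(R^\gamma+R^{-c})$ for some $c=c(d,k)>0$. As $\eps$ is arbitrarily small, this proves Theorem \ref{thm:k}(i), and with it the upper bounds in Theorem \ref{thm:Q}.

\section{Counting chords: the proof of Proposition \ref{prop:chords}}\label{sec:chords}

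The set $\Omega_\delta$ is a neighbourhood of the pairs $(z,w)$ whose midpoint lies on the graph, with $J(z-w)$ normal there. This is the chord construction of semiclassical mechanics \cite{Be}, and it defines the symplectic outer billiard map \cite{Ta}. The proposition quantifies the fact that convexity makes this map single-valued.

By symmetry it suffices to let $z$ range over one cube, with centre $z_0$, and to count the cubes containing some $w$ with $(z,w)\in\Omega_\delta$. Put $\Delta=R^{2\eps}\delta$, $y=p_y$ and $m=(y,\phi(y))$. Since $\zeta=2J(z-p)$,
$$
2J(z_0-m)=t\nu(y)+O(\Delta+R^{2\eps}|t|/R).
$$
We treat the two signs of $t$ separately. Fix one solution $(\bar y,\bar t)$ of the given sign, let $(y,t)$ be another, and put $T=|t|+|\bar t|$ and $\Delta'=\Delta+R^{2\eps}T/R$. Subtracting,
\begin{equation}\label{chord}
2J(\bar m-m)=t\nu(y)-\bar t\nu(\bar y)+O(\Delta').
\end{equation}
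Take the inner product with $\bar m-m$, which annihilates the left-hand side. By \eqref{model}, both $\nu(y)\cdot(\bar m-m)$ and $-\nu(\bar y)\cdot(\bar m-m)$ are positive and comparable to $|y-\bar y|^2/R$. As $t$ and $\bar t$ have the same sign, we deduce that
\begin{equation}\label{mono}
T|y-\bar y|\lesssim R\Delta'.
\end{equation}

If $T\geq R$, this gives $|y-\bar y|\lesssim\Delta$. Suppose that $T\leq R$, so that $\Delta'\leq2\Delta$. By \eqref{chord} we have $|y-\bar y|\lesssim T+\Delta$, which together with \eqref{mono} gives $|y-\bar y|\lesssim(R\Delta)^{1/2}+\Delta$. By \eqref{mono} again, $|t||\nu(y)-\nu(\bar y)|\lesssim\Delta$, and so \eqref{chord} becomes
$$2J(\bar m-m)=(t-\bar t)\nu(\bar y)+O(\Delta).$$
In either case $m$ lies within $O(\Delta)$ of a fixed segment of length $O((R\Delta)^{1/2})$. The same is then true of $w=2m-z_0+O(\Delta)$, and the proposition follows.

\section{Low frequencies: the proof of Proposition \ref{prop:low}}\label{sec:low}

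Choose $\lambda_0\sim R^{1/3}$ with $\lambda_1/\lambda_0$ a power of two. Split $H*\beta_{\lambda_1}$ as $h_{\lambda_0}=H*\beta_{\lambda_0}$ plus the functions $h_\lambda=H*(\beta_\lambda-\beta_{\lambda/2})$ for $\lambda=2\lambda_0,4\lambda_0,\dots,\lambda_1$. Let $b_\lambda=\chi(m/R)h_\lambda(\xi_1-\phi_1(y))$.

\subsubsection*{Step 1: Straightening the graph}
Since $h_\lambda$ has spectrum in $[-2\lambda,2\lambda]$, the matrix $G_{b_\lambda}$ is negligible for $|t|\geq3\lambda$. By Lemma \ref{lem:normal} it is then negligible unless $|p|\leq 2R$ and $|z-w|\lesssim\lambda$. We apply Lemma \ref{lem:loc} with cubes of side $\lambda$, so that $M\lesssim1$. By \eqref{support} we may insert a smooth cut-off to a ball $|y-y_0|\lesssim\lambda$, and by \eqref{cutoff} we may then discard $\chi(m/R)$.

Translate so that $y_0=0$ and $\phi_1(0)=0$, and write $\nabla\phi_1(0)=(v_1,v')$. The time-one flow of the Hamiltonian $\frac12v_1x_1^2+x_1v'\cdot y'$ is a linear symplectic map. It replaces $\xi_1$ by $\xi_1-\nabla\phi_1(0)\cdot y$, and acts on $y$ by a bounded shear. It therefore suffices to estimate the quantisation of
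$$
b=\widetilde\chi(y/\lambda)\,h_\lambda(\xi_1-\psi(y)),
$$
where $\widetilde\chi$ is a bump function and, for $|y|\lesssim\lambda$,
$$
|\psi|\lesssim\lambda^2/R,\qquad|\nabla\psi|\lesssim\lambda/R,\qquad\nabla^2\psi\sim R^{-1}I,\qquad|\partial^\alpha\psi|\lesssim R^{-1}\quad(|\alpha|\geq2).
$$
We use Lemma \ref{lem:cv}. The operator $\Op_1(\partial^\alpha_{y'}b)$ has kernel
\begin{equation}\label{kernel}
\widehat{h_\lambda}(t)\,\partial_{y'}^\alpha\big[\widetilde\chi(y/\lambda)e(-t\psi(y))\big],\qquad t=u-v,\quad y=\Big(\frac{u+v}2,y'\Big),
\end{equation}
in the variables $u,v\in\R$. Away from $t=0$, $\widehat{h_\lambda}$ is $O(1/|t|)$.

\subsubsection*{Step 2: The scale $\lambda_0$}
Here $\psi$ and all its derivatives are $O(1/\lambda_0)$. Replacing $e(-t\psi)$ by $1$ changes \eqref{kernel} by $O(\lambda_0^{-1}\one_{|t|\leq2\lambda_0})$, which is the kernel of a bounded operator. What remains has symbol $h_{\lambda_0}(\xi_1)\partial_{y'}^\alpha[\widetilde\chi(y/\lambda_0)]$, and is bounded by \eqref{cutoff}. Thus $\|\Op(b_{\lambda_0})\|\lesssim1$.

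\subsubsection*{Step 3: The scales $\lambda>\lambda_0$}
Now $\lambda/2\leq|t|\leq2\lambda$, and we consider one sign of $t$ at a time. Put $\Lambda=1+\lambda^2/R$, and expand \eqref{kernel} by the Leibniz rule. Terms containing a derivative of $\psi$ of order at least two have operator norm $O(\Lambda^{2d}\lambda/R)$, by Schur's test. Every other term has the form $\Lambda^{2d}A(u,v)e(\Psi(u,v))$, where $A$ is supported in $|u|,|v|\lesssim\lambda$ and
$$
|A|\lesssim\lambda^{-1},\qquad|\partial_vA|\lesssim\lambda^{-2},\qquad\Psi=-(u-v)\psi\Big(\frac{u+v}2,y'\Big).
$$
We have $\partial_u\partial_v\Psi=-\frac t4\partial_1^2\psi$, which has constant sign and size comparable to $\lambda/R$. Also $\partial_v^2\Psi=\partial_1\psi-\frac t4\partial_1^2\psi=O(\lambda/R)$. One integration by parts gives
$$
\Big|\int A(u,v)\overline{A(u',v)}e(\Psi(u,v)-\Psi(u',v))\dd v\Big|\lesssim\frac1\lambda\min\Big(1,\frac R{\lambda|u-u'|^2}\Big).
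$$
By the $TT^*$ method, the kernel $Ae(\Psi)$ has operator norm $O((R/\lambda^3)^{1/4})$. Consequently
$$
\|\Op(b_\lambda)\|\lesssim\Lambda^{2d}\big((R/\lambda^3)^{1/4}+\lambda/R\big).
$$
For $\lambda_0<\lambda\leq R^{1/2}$ we have $\Lambda\leq2$, and these bounds sum to $O(1)$. For $R^{1/2}<\lambda\leq\lambda_1$ we have $\Lambda^{2d}\lesssim R^{1/16}$, and each bound is $O(R^{-1/16})$. This proves Proposition \ref{prop:low}.

\section{Rippled spheres: the proof of Theorem \ref{thm:k}(ii)}\label{sec:ripple}

Consider the unit ball centred at $(y,\xi_1)=(0,2)$, whose lower boundary is the graph of $\Phi_0(Y)=2-\sqrt{1-|Y|^2}$. Fix a small $c_0>0$. Let $\Phi$ be smooth and $C^1$-close to $\Phi_0$, and equal to it outside $B(0,c_0)$. Replacing $\Phi_0$ by $\Phi$ produces a body $K_\Phi$, which is convex whenever $\Phi$ is.

Put $\phi(y)=R\Phi(y/R)$ and $m(y)=(y,\phi(y))$. Let $y_1,\dots,y_N$ be centres of disjoint unit balls in $B(0,c_0R)$, let $m_i=m(y_i)$, and let $\chi\geq0$ be a bump function supported in the unit ball with $\chi(0)=1$. Our ripples are
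\begin{equation}\label{ripple}
\psi_i(y)=\tau\,\chi(y-y_i)\operatorname{trig}_i(2\pi S_i(y)),\qquad S_i(y)=2Jm_i\cdot m(y),
\end{equation}
where $\operatorname{trig}_i$ is either $\cos$ or $\sin$.

\begin{lemma}\label{lem:ripple}
If $0<\tau\leq c/R$ with $c$ small, then the functions $\operatorname{trig}_i$ and signs $\varsigma_i$ may be chosen so that the body $K_\varsigma$, obtained from $RK_\Phi$ by replacing $\phi$ with $\phi+\sum\varsigma_i\psi_i$, satisfies $\F(K_\varsigma)\gtrsim\tau N^{1/2}$.
\end{lemma}

\begin{proof}
As the ripples have disjoint supports, $\one_{K_\varsigma}=b_0+\sum\varsigma_ib_i$. Here $b_0\geq0$ is the average of $\one_{K_\varsigma}$ over all signs, and
$$b_i=\tfrac12\big(H(\xi_1-\phi-\psi_i)-H(\xi_1-\phi+\psi_i)\big).$$
By \eqref{gauss}, $W(\varphi,\varphi_{2m_i})$ is a constant multiple of $\Gamma_i(m)=e^{-2\pi|m-m_i|^2}e(-2Jm_i\cdot m)$. Since $|\nabla\Gamma_i|\lesssim R$,
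$$
\int b_i\Gamma_i=-\int\psi_i(y)e^{-2\pi|m(y)-m_i|^2}e(-S_i(y))\dd y+O(\tau^2R).
$$
Taking the real part when $\operatorname{trig}_i=\cos$ and the imaginary part when $\operatorname{trig}_i=\sin$, and using $\cos^2+\sin^2=1$, we see that one of the two choices makes this $\gtrsim\tau$ in modulus. We may therefore choose a unimodular multiple $g_i$ of $\varphi_{2m_i}$ with $\int b_iW(\varphi,g_i)\gtrsim\tau$.

Let $f_\varsigma=\varphi+N^{-1/2}\sum\varsigma_ig_i$. The points $m_i$ are separated, so $\|f_\varsigma\|_2\lesssim1$ for all signs. Averaging over independent random signs,
$$
\mathbb E\int_{K_\varsigma}W_{f_\varsigma}=\int b_0W_\varphi+\frac1N\sum_i\int b_0W_{g_i}+\frac2{N^{1/2}}\sum_i\int b_iW(\varphi,g_i).
$$
Wigner distributions of Gaussians are positive, and so the right-hand side is $\gtrsim\tau N^{1/2}$.
\end{proof}

To prove Theorem \ref{thm:k}(ii), take $\Phi=\Phi_0$ and $N\sim R^n$. All derivatives of $S_i$ of positive order are $O(R)$. Hence the rescaled perturbation $R^{-1}\sum\varsigma_i\psi_i(R\,\cdot)$ has $C^j$ norm $O(\tau R^{2j-1})$ for each integer $j\geq0$, and by interpolation it has $C^k$ norm $O(\tau R^{2k-1})$. With $\tau=cR^{1-2k}$ and $c$ small, a translate of $R^{-1}K_\varsigma$ lies in $\mathcal U$, while
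$$\F(K_\varsigma)\gtrsim cR^{1-2k}R^{n/2}=cR^\gamma .$$
The case $k=2$ gives the lower bound in Theorem \ref{thm:Q}.

\section{Concentrating curvature: the proof of Theorem \ref{thm:frac}}\label{sec:frac}

Lemma \ref{lem:ripple} favours a few tall ripples over many short ones. A tall ripple preserves convexity only where the graph is strongly curved in the direction in which $S_i$ oscillates. With $M(Y)=(Y,\Phi(Y))$, that direction is the vector $\theta(Y)$ defined by
\begin{equation}\label{theta}
\theta(Y)\cdot v=JM(Y)\cdot\partial_vM(Y)=\Phi(Y)v_1+JY'\cdot v'-Y_1\nabla\Phi(Y)\cdot v .
\end{equation}
The hyperplanes orthogonal to $\theta$ are not integrable, so the curvature cannot simply be placed along an edge. We place it on a fractal set instead, in the spirit of the functions with prescribed gradient of Alberti \cite{Al} and the large characteristic sets of Balogh \cite{Ba}.

For $|Y|\leq c_0$ and $\Phi$ close to $\Phi_0$ in $C^1$, the vector $\theta$ is close to $e_1$, and we normalise it by setting $\vartheta=\theta/\theta_1$. A \textit{slab} of width $w$ is a set
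$$
B=\{Y:|\vartheta_B\cdot(Y-Y_B)|\leq w,\ |Y'-Y_B'|_\infty\leq w^{1/2}\},
$$
where $\vartheta_B$ has first component $1$ and length at most $2$. We write $\|v\|_B^2=|v|^2+w^{-1}(\vartheta_B\cdot v)^2$.

\begin{proposition}\label{prop:slabs}
Fix a small $w_0>0$ and an integer $j\geq0$. For all large $L$, with $w=w_0L^{-j}$, there are a function $\Phi$ as in Section \ref{sec:ripple} and $\gtrsim w^{-(n-1)/2}$ disjoint slabs of width $w$ in $B(0,c_0)$ such that:
\begin{enumerate}
\item[(a)] $\nabla^2\Phi\gtrsim I$ everywhere, and $\|\Phi-\Phi_0\|_{C^1}\lesssim L^{-1/2}$;
\item[(b)] on each slab $B$, $\ |v|^2+(Lw)^{-1}(\vartheta_B\cdot v)^2\lesssim\nabla^2\Phi(v,v)\lesssim\|v\|_B^2$;
\item[(c)] on each slab $B$, $\ |\vartheta(Y)-\vartheta_B|\lesssim w^{1/2}$.
\end{enumerate}
The implicit constants depend on $j$ and $w_0$, but not on $L$.
\end{proposition}

\begin{proof}
For $j=0$ take $\Phi_0$ and a single slab centred at the origin, with $\vartheta_B=e_1$. Suppose that the proposition holds for $j$. Let $B$ be one of its slabs, and put $\tilde w=w/L$.

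Choose $\gtrsim L^{(n-1)/2}$ points $Z$ with $\vartheta_B\cdot(Z-Y_B)=0$ and $|Z'-Y_B'|_\infty\leq w^{1/2}/2$, whose components $Z'$ are $5\tilde w^{1/2}$-separated in the norm $|\cdot|_\infty$. To each $Z$ attach the slab $\tilde B$ of width $\tilde w$ with centre $Z$ and normal $\tilde\vartheta=\vartheta(Z)$. By (c),
\begin{equation}\label{tilt}
|\tilde\vartheta-\vartheta_B|\lesssim w^{1/2}.
\end{equation}
Let $h(s)=\chi_0(s)(s^2+L^{-2})^{1/2}$, where $\chi_0$ is a bump function supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Then $|h|+|h'|\lesssim1$ and $h''\geq-C$ everywhere, while $h''\sim L$ for $|s|\leq1/L$. Let $\chi_1\geq0$ be supported in $[-2,2]^{n-1}$ and equal to $1$ on $[-1,1]^{n-1}$. For a small constant $c$, define
$$
\Psi_Z(Y)=\frac{cw}L\,h\Big(\frac{\tilde\vartheta\cdot(Y-Z)}w\Big)\chi_1\Big(\frac{Y'-Z'}{\tilde w^{1/2}}\Big),\qquad\tilde\Phi=\Phi+\sum_B\sum_Z\Psi_Z .
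$$
The supports of the $\Psi_Z$ are disjoint. For large $L$ they lie in $B$, since on them $|\vartheta_B\cdot(Y-Z)|\leq w/2+O((w\tilde w)^{1/2})$ by \eqref{tilt}. Also $\|\Psi_Z\|_{C^1}\lesssim L^{-1/2}$.

Differentiating twice, absorbing the cross term by the arithmetic-geometric mean inequality, and using \eqref{tilt},
$$
\nabla^2\Psi_Z(v,v)\geq-\frac{Cc}L\Big(\frac{(\tilde\vartheta\cdot v)^2}w+L|v|^2\Big)\geq-C'c\Big(|v|^2+\frac{(\vartheta_B\cdot v)^2}{Lw}\Big).
$$
By (b), a small choice of $c$ ensures that $\nabla^2\tilde\Phi\geq\frac12\nabla^2\Phi$, which gives (a) for $\tilde\Phi$. On $\tilde B$ the factor $\chi_1$ equals $1$, so that
$$\nabla^2\Psi_Z(v,v)\sim c(L\tilde w)^{-1}(\tilde\vartheta\cdot v)^2 .$$
Since $\|v\|_B\lesssim\|v\|_{\tilde B}$ by \eqref{tilt}, this gives (b) for $\tilde\Phi$.

For (c), let $Y\in\tilde B$, and let $v$ be a unit vector orthogonal to $\tilde\vartheta$, so that $\theta(Z)\cdot v=0$. By \eqref{tilt} we have $\|v\|_B\lesssim1$ and $\|Y-Z\|_B\lesssim\tilde w^{1/2}$. As $\nabla^2\Phi$ is positive, the upper bound in (b) implies
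$$|(\nabla\Phi(Y)-\nabla\Phi(Z))\cdot v|\lesssim\|Y-Z\|_B\|v\|_B\lesssim\tilde w^{1/2}.$$
Hence $|\theta(Y)\cdot v|\lesssim\tilde w^{1/2}$ by \eqref{theta}. Passing from $\Phi$ to $\tilde\Phi$ changes $\theta(Y)\cdot v$ only by $\Psi_Z(Y)v_1=O(\tilde w)$, because $\nabla\Psi_Z$ is parallel to $\tilde\vartheta$ on $\tilde B$. Applying this to the normalised vectors $e_i-\tilde\vartheta_ie_1$ gives (c) for $\tilde\Phi$.
\end{proof}

We can now prove Theorem \ref{thm:frac}. Fix $j\geq1/\eps$, and apply Proposition \ref{prop:slabs} with $L$ chosen so that $w=10/R$; thus $L\lesssim R^\eps$. Each slab contains $\gtrsim R^nw^{(n+1)/2}$ disjoint balls of radius $1/R$. Altogether there are $N\gtrsim R^nw\sim R^{n-1}$ such balls, and we denote their centres by $y_i/R$.

Consider a ripple \eqref{ripple} in the rescaled variable $Y=y/R$, where it is supported in some slab $B$. Its phase is $S_i(RY)=2R^2JM(y_i/R)\cdot M(Y)$. On the support, (b) and (c) give
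\begin{align*}
|\partial_v[S_i(RY)]|&\lesssim R^2|\theta(Y)\cdot v|+R|v|\lesssim R^{3/2}\|v\|_B,\\
|\partial_v^2[S_i(RY)]|&\lesssim R^2\nabla^2\Phi(v,v)\lesssim R^2\|v\|_B^2 .
\end{align*}
Each derivative of the cut-off costs $O(R|v|)$, and so
$$
|\partial_v^2[R^{-1}\psi_i(RY)]|\lesssim\tau R^2\|v\|_B^2\lesssim\tau R^2L\,\nabla^2\Phi(v,v),
$$
by (b) again. If $\tau=c/(LR^2)$ with $c$ small, the ripples therefore reduce the Hessian by at most a half, whatever their signs. So $K_\varsigma$ is convex, with principal curvatures $\gtrsim1/R$. By Lemma \ref{lem:ripple},
$$
\F(K_\varsigma)\gtrsim L^{-1}R^{-2}R^{(n-1)/2}\gtrsim R^{d-3-\eps}
$$
for some choice of signs, as required.

\section{Questions}\label{sec:q}

\begin{question}[Arbitrary convex bodies]
Is $\F(K)\leq C_\eps R^{d-3+\eps}$ for every convex $K\subset\R^{2d}$ of diameter $R\geq1$, when $d\geq3$? In dimension $d=3$ the construction of Section \ref{sec:frac} falls short of contradicting \eqref{flan} only by a factor $R^\eps$.
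\end{question}

\begin{question}[Endpoints]
May the factor $R^\eps$ be removed from \eqref{res}? Does \eqref{flan} hold for $(k,A)$-regular bodies at the threshold $k=(2d+1)/4$, when $d\geq4$?
\end{question}

\end{document}
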